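\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}(G)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Pure point spectrum from a window]{Pure point spectrum for measure dynamical systems from diffraction in a window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dynamical system of Dirac combs has pure point spectrum as soon as its diffraction is pure point in a suitable window. For uniformly discrete sets in $\RR^d$ one ball suffices, and we find the optimal order of its radius. For combs of density $\rho$ on the line, any interval of length greater than $2\rho$ suffices. This is sharp, and we decide the critical window $[-\rho,\rho]$. For Delone sets of finite local complexity on the line, any nonempty open set suffices.
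\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is how much of a diffraction pattern one must know in order to recognize pure point dynamical spectrum.

An ensemble of solids is modeled by a translation invariant probability measure $m$ on the measures on a locally compact Abelian (LCA) group $G$. It has a diffraction measure $\gh$ on the dual group $\Ghat$, and it has a dynamical spectrum. Lee/Moody/Solomyak \cite{LMS} proved, for point sets of finite local complexity, that one is pure point exactly when the other is. Extensions were given by Gou\'er\'e \cite{Gou} and Baake/Lenz \cite{BL}. They were unified by Lenz/Strungaru \cite{LS}, who treat all square integrable $m$ satisfying a denseness assumption (D). An axiomatic version is due to Lenz/Moody \cite{LM}. All these results need $\gh$ to be pure point on the whole of $\Ghat$. An experiment, however, shows only a bounded window.

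For arbitrary measures a bounded window cannot be enough, since the spectral measure of a Gaussian field can be prescribed. For Dirac combs there is partial information. Strungaru \cite{Str1,Str2} showed that the continuous diffraction of a comb supported in a Meyer set is zero or has relatively dense support. Borichev/Sodin/Weiss \cite{BSW} showed that a finitely valued stationary process on $\ZZ$ with a spectral gap is periodic; see \cite{IK} for sets of finite local complexity and \cite{LR} for $\ZZ^d$. In the other direction, Bj\"orklund \cite{Bj} recently constructed Delone processes whose diffraction vanishes in a punctured neighborhood of the origin and yet has a continuous part. He also bounded the size of such a gap by the density. So small windows can mislead.

We allow arbitrary, possibly dense, Bragg peaks in the window $W$. Our main result, Theorem~\ref{main}, contains that of \cite{LS} as the case $W=\Ghat$. It shows that pure point diffraction in $W$ alone forces pure point dynamical spectrum in the following situations:
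\begin{itemize}
\item for atomic measures on a second countable LCA group, if $W$ contains a translate of every compact set;
\item for uniformly discrete supports, if $\Ghat$ is compactly generated and $W$ contains a translate of one fixed compact set. For minimal distance $r$ in $\RR^d$, this is a ball of radius about $d/(\pi r)$;
\item for combs of density $\rho$ on $\RR$, if $W$ is an interval of length greater than $2\rho$, and for point sets also if $W=[-\rho,\rho]$;
\item for Delone sets of finite local complexity on $\RR$, if $W$ is any nonempty open set.
\end{itemize}
In the first three situations the Bragg peaks in $W$ already generate the eigenvalues. The third statement is sharp: no interval $[-a,a]$ with $a<\rho$ works for point sets, and $[-\rho,\rho]$ fails for weighted combs. Two points are left open. For $d\geq2$ we determine the optimal radius only up to a factor that tends to $2e$ as $d\to\infty$. In the fourth statement we allow finitely many weights, but only if none is the negative of another.

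Aujogue \cite{Auj} split $\gh$ into its pure point and continuous parts by conditioning on the Kronecker factor. We use instead the difference of two conditionally independent copies of the system. This difference is again a Dirac comb, and it has a true spectral gap in $W$. The problem thus becomes one of uniqueness in Fourier analysis.

The paper is organized as follows. Section~\ref{Setting} fixes the setting and shows that (D) is usually, but not always, automatic. The difference is constructed in Section~\ref{Difference}. Sections~\ref{Groups}, \ref{Line} and \ref{FLC} contain the uniqueness results. They are combined in Section~\ref{Main}, and Section~\ref{Sharp} gives the examples.

\section{Measure dynamical systems and the denseness assumption}\label{Setting}

Here we recall the result of \cite{LS} and settle the role of its hypothesis (D).

\medskip

Let $G$ be a $\sigma$-compact LCA group. We write $\Ghat$ additively, denote the pairing by $(\lambda,t)$, and put $\widehat\varphi(\lambda)=\int\overline{(\lambda,t)}\varphi(t)\,dt$. On $\RR^d$ the pairing is $e(\lambda\cdot t)$, where $e(s)=e^{2\pi i s}$. The space $\MM$ of complex Radon measures carries the vague topology, its Borel $\sigma$-algebra, and the action $\alpha_t\mu=\delta_t*\mu$. A \emph{Dirac comb} is a measure with locally finite support. Its nonzero point masses are its \emph{weights}. Put $f_\varphi(\mu)=\int\varphi(-s)\,d\mu(s)$.

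Throughout, $m$ is an invariant probability measure on $\MM$ that is \emph{square integrable}, meaning that $\mu\mapsto|\mu|(K)$ lies in $L^2(m)$ for compact $K$. Let $T^tf=f\circ\alpha_{-t}$ on $L^2(m)$. The \emph{diffraction} $\gh$ is the positive measure on $\Ghat$ with
\[
\langle f_\varphi,T^tf_\varphi\rangle=\int(\lambda,t)\,|\widehat\varphi(\lambda)|^2\,d\gh(\lambda)\qquad(\varphi\in C_c(G),\ t\in G).
\]
Its atoms are the \emph{Bragg peaks}. Assumption (D) says that the finite products of the functions $g\circ f_\varphi$, with $g\in C_c(\CC)$ and $\varphi\in C_c(G)$, are total in $L^2(m)$.

\begin{theorem}[\cite{LS}]\label{LS}
Assume {\rm (D)}. Then $T$ is strongly continuous, and $\gh$ is pure point if and only if $T$ has pure point spectrum. In this case all eigenvalues lie in the group generated by the Bragg peaks.
\end{theorem}

Every Bragg peak is an eigenvalue. For ergodic $m$ the eigenvalues form a group, so the last inclusion is then an equality. A mixture of two incommensurate lattices shows that ergodicity is needed for this.

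The next proposition is routine. Special cases appear in \cite{LS}.

\begin{prop}\label{D}
Assumption {\rm (D)} holds if $G$ is second countable, and then $\MM$ is a standard Borel space. It also holds if $m$ is inner regular with respect to compact sets.
\end{prop}

\begin{proof}
Let $\Sigma_0$ be the $\sigma$-algebra generated by the $f_\varphi$. By the monotone class theorem, the products in (D) are total in $L^2(\Sigma_0,m)$. So it suffices to show that every Borel set lies in $\Sigma_0$ up to a null set.

Let $G$ be second countable, and exhaust it by relatively compact open sets $V_n$. With its weak-$*$ topology, $C_0(V_n)^*$ is a countable union of compact metrizable sets, hence a Lusin space. So is $\MM$, as a closed subspace of $\prod_nC_0(V_n)^*$. The Borel $\sigma$-algebra of a Lusin space is standard, and it is generated by any countable separating family of Borel functions \cite[Chapter II]{Sch}. Countably many $f_\varphi$ separate points.

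Now let $m$ be inner regular and $B$ a Borel set. Choose compact sets $C\subset B$ and $C'\subset\MM\setminus B$ of total mass close to one. Some finite union of basic open sets contains $C$ and misses $C'$. This union lies in $\Sigma_0$ and approximates $B$.
\end{proof}

A variant of Dieudonn\'e's measure shows that some hypothesis is necessary.

\begin{prop}
Let $K=(\ZZ/2\ZZ)^{\omega_1}$ and $G=\ZZ\times K$. There is a square integrable $m$ with $\gh=0$ for which $T$ does not have pure point spectrum.
\end{prop}

\begin{proof}
Let $\theta$ be the normalized Haar measure of $K$. For $\beta<\omega_1$ let $\theta_\beta$ be that of the subgroup where all coordinates $\geq\beta$ vanish. Let $m_\beta$ be the image of Haar measure on $K\times\{0,1\}^\ZZ$ under
\[
(x,\xi)\mapsto\sum_n\xi_n\,\delta_n\otimes(\delta_x*\theta_\beta-\theta).
\]
Testing on characters of $K$ shows that this map is jointly continuous in $(\beta,x,\xi)$. Hence $\beta\mapsto m_\beta(B)$ is lower semicontinuous for open $B$.

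Countable intersections of closed unbounded subsets of $\omega_1$ are closed and unbounded. Applying this to rational sublevel sets, we see that $m_\beta(B)$ is constant on such a subset. By Dynkin's lemma the same holds for all Borel sets $B$. The constant defines an invariant probability measure $m$.

Each $\varphi\in C_c(G)$ depends on countably many coordinates. So $f_\varphi=0$ $m_\beta$-almost everywhere for large $\beta$, and $\gh=0$. The Borel function $|\mu|(\{n\}\times K)$ equals $2\xi_n$ under every $m_\beta$. Thus $m$ is square integrable and has a Bernoulli factor.
\end{proof}

\section{The difference of two conditionally independent copies}\label{Difference}

We now turn a window without continuous diffraction into a spectral gap. In this section and the next, $G$ is second countable.

\medskip

Fix a compact symmetric neighborhood $V$ of $0$. Let $\cW$ consist of the continuous $\varphi$ for which $\varphi^\sharp(t)=\max_{t+V}|\varphi|$ is integrable. We have $|\varphi|\leq|V|^{-1}\varphi^\sharp*1_V$. By Minkowski's inequality and invariance, $\mu\mapsto f_{|\varphi|}(|\mu|)$ therefore has $L^2$-norm at most $c\|\varphi^\sharp\|_1$. Approximating $\varphi$ by compactly supported cutoffs, we get
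\begin{equation}\label{iso}
\|f_\varphi\|^2=\int|\widehat\varphi|^2\,d\gh\qquad(\varphi\in\cW).
\end{equation}

\begin{prop}\label{join}
Let $S$ be a countable subgroup of $\Ghat$. There is an invariant probability measure $\PP$ on $\MM\times\MM$, with both marginals $m$, such that the law $m_S$ of $\nu=\mu-\mu'$ has the diffraction
\[
\gh_S=2\cdot1_{\Ghat\setminus S}\,\gh .
\]
\end{prop}

\begin{proof}
Let $P$ be the spectral projection of $T$ for $S$. The modulus of an eigenfunction is invariant, so bounded eigenfunctions are dense in each eigenspace. Those with eigenvalue in $S$ span a unital algebra closed under conjugation. Hence $P$ is a conditional expectation.

Let $\PP$ be the relatively independent self-joining over the corresponding $\sigma$-algebra \cite[Chapter 5]{Fur}. It is characterized by $\int F(\mu)H(\mu')\,d\PP=\int PF\cdot PH\,dm$, and it is invariant because $P$ commutes with $T$. The law $m_S$ is square integrable, and
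\[
\langle f_\varphi,T^tf_\varphi\rangle_{L^2(m_S)}=2\langle f_\varphi,T^tf_\varphi\rangle-2\langle Pf_\varphi,T^tPf_\varphi\rangle=2\int_{\Ghat\setminus S}(\lambda,t)|\widehat\varphi(\lambda)|^2\,d\gh(\lambda).\qedhere
\]
\end{proof}

A measure $\nu$ on $\RR$ \emph{has the gap} $I$, a nonempty open interval, if $\int(1+x^2)^{-1}d|\nu|<\infty$ and the distribution $\widehat\nu$ vanishes on $I$. We use the same term for bounded functions.

\begin{lemma}\label{gap}
Assume $\gh_S(W)=0$.

{\rm (a)} Let $O$ be a compact neighborhood of $0$ in $\Ghat$. There is a continuous $h$ such that, $m_S$-almost surely, $\sigma=h(-\,\cdot)\nu$ is a finite measure with $\widehat\sigma(\lambda)=0$ whenever $\lambda+O\subset W$. If $\sigma=0$ almost surely, then $\nu=0$ almost surely.

{\rm (b)} If $G=\RR$ and $I\subset W$ is an open interval, then almost every $\nu$ has the gap $I$.
\end{lemma}

\begin{proof}
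(a) Take a continuous integrable $h_0\geq0$ with $h_0(0)>0$ and $\supp\widehat{h_0}\subset O$. Let $h=h_0*\psi$, where $0\leq\psi\in C_c(G)$ and $\psi(0)>0$. Then $h\in\cW$ and $h(0)>0$. We have $\widehat\sigma(\lambda)=f_\varphi(\nu)$ for $\varphi=(\lambda,\cdot)h$, and $\supp\widehat\varphi\subset\lambda+O$. By \eqref{iso} for $m_S$, this vanishes almost surely for each admissible $\lambda$. Separability and continuity of $\widehat\sigma$ give it for all these $\lambda$ at once. If $\sigma=0$, then $\nu$ vanishes on a fixed neighborhood of $0$, and the last claim follows by invariance.

(b) The class $\cW$ contains $(1+x^2)^{-1}$ and all Schwartz functions. Apply \eqref{iso} with $\widehat\varphi$ in a countable dense subset of $C_c^\infty(I)$.
\end{proof}

\section{Spectral gaps of atomic measures: General groups}\label{Groups}

This section gives two uniqueness results for finite atomic measures.

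\begin{lemma}\label{thick}
Let $\sigma$ be a finite pure point measure. If the zero set of $\widehat\sigma$ contains a translate of every compact set, then $\sigma=0$.
\end{lemma}

\begin{proof}
The function $\widehat\sigma$ is Bohr almost periodic. So the set where $|\widehat\sigma|$ exceeds half its supremum is relatively dense unless $\widehat\sigma=0$. But every relatively dense set meets the zero set.
\end{proof}

Let $U$ be an open neighborhood of $0$. A set $\Lambda$ is \emph{$U$-discrete} if $(\Lambda-\Lambda)\cap U\subset\{0\}$. Let $j_d$ be the first positive zero of the Bessel function $J_{d/2-1}$. Thus $j_1=\pi/2$, $j_3=\pi$ and $j_d\sim d/2$. The next lemma is Ingham's inequality; the Euclidean argument is that of \cite{BKL}.

\begin{lemma}\label{ingham}
There are a compact $K\subset\Ghat$ and $c>0$ such that $\int_K|\widehat\sigma|^2\geq c\sum|c_x|^2$ for every finite sum $\sigma=\sum c_x\delta_x$ with $U$-discrete support. If $U$ is the open ball of radius $r$ in $\RR^d$, then $K$ can be any centered closed ball of radius $R>j_d/(\pi r)$.
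\end{lemma}

\begin{proof}
Choose $0\leq\psi\in C_c(G)$, $\psi\neq0$, with so small a support that the translates of $\psi$, and those of $\psi*\psi$, along a $U$-discrete set have disjoint supports. Put $\eps=\|\psi*\psi\|_2/(2\|\psi\|_2)$ and $K=\{|\widehat\psi|\geq\eps\}$. By Plancherel's theorem,
\[
\int_K|\widehat\sigma\,\widehat\psi^{\,2}|^2\geq\|\sigma*\psi*\psi\|_2^2-\eps^2\|\sigma*\psi\|_2^2=\tfrac34\|\psi*\psi\|_2^2\sum|c_x|^2 .
\]
In $\RR^d$, let $\psi$ be the first Dirichlet eigenfunction of the ball of radius $r/2$, extended by zero. Then $\|\nabla\psi\|_2=(2j_d/r)\|\psi\|_2$, so
\[
\int(R^2-|\lambda|^2)\,|\widehat\sigma\,\widehat\psi|^2=\Big(R^2-\frac{j_d^2}{\pi^2r^2}\Big)\|\psi\|_2^2\sum|c_x|^2 .
\]
The integrand is nonpositive outside $K$. In both cases $\widehat\psi$ is bounded, and the claim follows.
\end{proof}

The union of two $U$-discrete sets need not be uniformly discrete, so one more step is required. Assume that a compact neighborhood $O$ of $0$ generates $\Ghat$. Let $Q_n$ be the sum of $n$ copies of $K+O$, with $Q_0=\{0\}$.

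\begin{prop}\label{union}
Let $\sigma$ be a finite measure on the union of $U$-discrete sets $\Lambda_1,\dots,\Lambda_n$. If $\widehat\sigma$ vanishes on a translate $\lambda_0+Q_n$, then $\sigma=0$.
\end{prop}

\begin{proof}
We use induction, the case $n=0$ being trivial. Fix $x\in\Lambda_n$. By Lemma~\ref{ingham} and the Hahn--Banach theorem, there is $v\in L^2(K)$ such that $g(y)=\int_Kv(\lambda)\overline{(\lambda,y)}\,d\lambda$ equals $1$ at $x$ and $0$ on the rest of $\Lambda_n$. The Fourier transform of $g\sigma$ is $\int_Kv(\lambda)\widehat\sigma(\lambda+\cdot)\,d\lambda$, so it vanishes on $\lambda_0+Q_{n-1}+O$.

For $\lambda\in O$, the measure $\big(\overline{(\lambda,\cdot)}-\overline{(\lambda,x)}\big)g\sigma$ lives on $\Lambda_1\cup\dots\cup\Lambda_{n-1}$, and its transform vanishes on $\lambda_0+Q_{n-1}$. Hence it is zero. Since $O$ separates the points of $G$, we get $g\sigma=\sigma(\{x\})\delta_x$. The transform of this measure has a zero, so $\sigma(\{x\})=0$. Thus $\sigma$ lives on the first $n-1$ sets, and the induction hypothesis applies once more.
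\end{proof}

\section{Spectral gaps of atomic measures: The real line}\label{Line}

On the line, density can replace separation. We first derive the classical bound for the length of a gap (see \cite{Pol} for its history), in a form that lets us treat the case of equality.

\medskip

The \emph{upper density} of a comb $\nu$ is $\limsup_{R\to\infty}\#(\supp\nu\cap[-R,R])/(2R)$. We write $\mathsf m(R,F)$ and $\mathsf N(R,F)$ for Nevanlinna's proximity function and counting function of poles \cite{Hay}.

\begin{lemma}\label{jensen}
Let $\nu\neq0$ be a Dirac comb with the gap $(-a,a)$ and upper density $D<\infty$. There is a meromorphic function $C=C_\nu$ whose poles are simple and lie exactly at the atoms $x$ of $\nu$, with residues $\nu(\{x\})$. It satisfies $C_{\alpha_t\nu}=C_\nu(\cdot-t)$ and
\[
\mathsf m(R,C)=O(\log R),\qquad\limsup_{R\to\infty}\frac{\mathsf N(R,1/C)}R\leq2D-4a .
\]
In particular, $2a\leq D$.
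\end{lemma}

\begin{proof}
Take an entire function $h$ with $\widehat h\in C_c^\infty(-a,a)$ and $h(0)=1$, and set
\[
C(z)=\int\frac{h(z-x)}{z-x}\,d\nu(x).
\]
For two choices $h_1,h_2$, the function $(h_1(z)-h_2(z))/z$ has its Fourier transform in $C_c^\infty(-a,a)$, and so do its complex translates. Because of the gap, $C$ is therefore independent of $h$.

Let $0<a'<a$. Choose $\widehat h$ supported in $(a',a)$ when $y=\operatorname{Im}z>0$, and in $(-a,-a')$ when $y<0$. Then $|h(z)|\leq c(1+|z|)^{-2}e^{-2\pi a'|y|}$, and hence
\[
|C(z)|\leq c'(1+|z|)^2\,|y|^{-1}e^{-2\pi a'|y|}.
\]
This gives the bound for $\mathsf m(R,C)$. It also shows that the mean of $\log|C|$ over $|z|=R$ is at most $-4a'R+O(\log R)$. By Jensen's formula, this mean equals $\mathsf N(R,1/C)-\mathsf N(R,C)+O(1)$. Finally, $\mathsf N(R,C)\leq(2D+o(1))R$. Let $a'\to a$.
\end{proof}

The critical case is handled with an identity of Bank/Laine \cite{BaLa}.

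\begin{prop}\label{critical}
Let $\rho>0$. Consider an invariant probability measure concentrated on combs with weights $\pm1$, upper density at most $2\rho$, and the gap $(-\rho,\rho)$. Then almost every $\nu$ has the period $1/\rho$.
\end{prop}

\begin{proof}
We may assume $\nu\neq0$. By Lemma~\ref{jensen}, the upper density is exactly $2\rho$, and $C_\nu$ has $o(R)$ zeros in $|z|\leq R$. Consider the event that $C_\nu$ has a zero in a given compact rectangle. By Birkhoff's theorem, almost every point of this event returns to it with positive frequency under $\alpha_1$. This would produce at least $cR$ zeros, so the event is null. Hence, almost surely, $F=1/C_\nu$ is entire. Its zeros are the atoms of $\nu$, and $F'=\pm1$ there.

The function $H=F'^2-2FF''-1$ and its derivative $H'=-2FF'''$ vanish at the zeros of $F$. So
\[
A_\nu=H/F^2=(F'/F)^2-2F''/F-C_\nu^2
\]
is entire. The characteristic of $C_\nu$, and hence of $F$, is $O(R)$. The lemma on the logarithmic derivative and Lemma~\ref{jensen} give $\mathsf m(R,A_\nu)=O(\log R)$. Thus $A_\nu$ is a polynomial. Since $A_{\alpha_t\nu}=A_\nu(\cdot-t)$, Poincar\'e recurrence forces it to be almost surely a constant $A=A(\nu)$.

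Differentiating $H=AF^2$ gives $F'''=-AF'$. As $F$ has infinitely many zeros, $A\neq0$. So $F=c_0+c_1e^{\kappa z}+c_2e^{-\kappa z}$ with $\kappa^2=-A$. The period $p=2\pi i/\kappa$ is real because the zeros are real. There are one or two zeros per period, so $|p|$ is $1/(2\rho)$ or $1/\rho$. The weights $1/F'(x)$ have the period $p$ as well.
\end{proof}

\section{Finite local complexity}\label{FLC}

In this section we treat arbitrarily small gaps. The difficulty is that the difference of two combs of finite local complexity need not have finite local complexity.

\medskip

Let $\cL\subset(0,\infty)$ and $\cA\subset\CC$ be finite sets with $\cA\cap(-\cA)=\emptyset$. Let $\Omega=\Omega(\cL,\cA)$ be the set of combs $\sum_{j\in\ZZ}a_j\delta_{x_j}$ with $a_j\in\cA$ and $x_{j+1}-x_j\in\cL$. It is compact. Convergence in $\Omega$ means agreement on growing intervals after shifts that tend to zero. Let $M$ be the countable group generated by $\cL$. Note that a gap passes to vague limits of uniformly translation bounded measures.

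\begin{lemma}\label{halfline}
A bounded continuous function $u$ that has a gap and decays exponentially on a half-line is zero.
\end{lemma}

\begin{proof}
Suppose that $u$ decays on the left. Then $\int u(x)e(-zx)\,dx$ is holomorphic in a strip just below the real axis. Its distributional boundary value is $\widehat u$, which vanishes on an interval. So this holomorphic function is zero.
\end{proof}

The next lemma adapts the argument used in \cite{IK,BSW}, which goes back to Szeg\H{o}.

\begin{lemma}\label{szego}
Let $\xi,\xi'\in\Omega$, and let $\xi-\xi'$ have the gap $I$.

{\rm (a)} There is $L$, depending only on $\Omega$ and $I$, with the following property. If $|t|\leq1/L$ and $\xi'=\alpha_t\xi$ on an interval of length $L$, then $\xi'=\alpha_t\xi$.

{\rm (b)} If $\xi\neq\xi'$, then $0$ is not in the orbit closure of $\xi-\xi'$.

{\rm (c)} Every element of $\Omega$ with a gap has a nonzero period in $M$.
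\end{lemma}

\begin{proof}
(a) Otherwise, take counterexamples with $L\to\infty$. Translate each so that the last common atom before a discrepancy lies at $0$. A limit consists of two distinct combs that agree on a half-line and whose difference has the gap $I$. Convolution with test functions contradicts Lemma~\ref{halfline}.

(b) If $0$ is in the orbit closure, then (a) gives $\xi'=\alpha_{t_n}\xi$ for a sequence $t_n\to0$.

(c) Some patch of length $L$ occurs twice. Apply (a) with $t=0$ to the comb and a translate.
\end{proof}

\begin{prop}\label{flc}
Let $(\mu,\mu')$ be a recurrent point of $\Omega^2$, and let $\nu=\mu-\mu'$ have a gap $I$. Then $(1-\alpha_p)(1-\alpha_q)\nu=0$ for some nonzero $p,q\in M$.
\end{prop}

\begin{proof}
If $\mu'$ has a gap inside $I$, then so has $\mu$, and Lemma~\ref{szego}(c) applies to both. So assume that $\mu'$ has no such gap and that $\nu\neq0$. By recurrence there are $t_n\in M\setminus\{0\}$, $b_n\to0$ and $L_n\to\infty$ such that
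\[
\kappa_n=\mu-\alpha_{t_n}\mu\qquad\text{and}\qquad\kappa_n'=\mu'-\alpha_{t_n+b_n}\mu'
\]
vanish on $[-L_n,L_n]$. The measure
\begin{equation}\label{sigma}
\sigma_n=\nu-\alpha_{t_n}\nu=\kappa_n-\kappa_n'+(1-\alpha_{b_n})\alpha_{t_n}\mu'
\end{equation}
has the gap $I$. It suffices to show that some $\sigma_n$ is zero, so suppose that none is. For an open neighborhood $\cN$ of the zero measure, to be fixed later, put
\[
R_n=\inf\{|x|:\alpha_{-x}\sigma_n\notin\cN\}\in[0,\infty].
\]
Then $R_n\to\infty$. Below, $n$ is always large.

\smallskip

\textit{Step 1.} There are finite sets $F_\ell$, $\ell\geq1$, such that the following holds for all sufficiently small $\cN$. Two atoms of $\kappa_n$ in $\{|x|<R_n+3\}$ at distance at most $\ell$ differ by an element of $F_\ell$, and likewise for $\kappa_n'$.

\smallskip

Let $Z$ be the orbit closure of $(\mu,\mu')$. By Lemma~\ref{szego}(b), there is an interval $J=[-L,L]$, with $L\geq4+\max\cL$, in which $\xi-\xi'$ has an atom for every $(\xi,\xi')\in Z$. Take $(\xi_1,\xi_1'),(\xi_2,\xi_2')\in Z$ with
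\[
\xi_1-\xi_1'-\xi_2+\xi_2'=0 .
\]
Join two of these four combs by an edge if they share an atom in $J$. No vertex is isolated. So a disconnected graph consists of two disjoint edges, and the relation then splits on $J$. The possibility $\xi_1=\xi_1'$ on $J$ is excluded by the choice of $J$. The possibility $\xi_1=-\xi_2'$ on $J$ is excluded by $\cA\cap(-\cA)=\emptyset$. In all cases, therefore, $\xi_1$ is connected to $\xi_2$, and $\xi_1'$ to $\xi_2'$.

Hence a fixed finite set $F\ni0$ contains the differences $y_1-y_2$, where $y_i\in J$ is an atom of $\xi_i$. The same holds for the primed combs. Given $\delta>0$, compactness yields $\cN$ such that these differences are within $\delta$ of $F$ whenever $\xi_1-\xi_1'-\xi_2+\xi_2'\in\cN$.

Apply this to $(\mu,\mu')$ and $\alpha_{t_n}(\mu,\mu')$ on $x+J$, for $|x|<R_n$. Each difference is an element of $F$ plus an error of modulus less than $\delta$. Two errors for the unprimed combs, at places $x$ at most $1$ apart, differ by an element of a fixed finite set. For small $\delta$ they are therefore equal. The same holds for the primed combs. At $x=0$ these errors are $0$ and $b_n$, respectively. So the atoms of $\mu$ and $\alpha_{t_n}\mu$ in $x+J$ differ exactly by elements of $F$, and so do those of $\mu'$ and $\alpha_{t_n+b_n}\mu'$. Step 1 follows.

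\smallskip

\textit{Step 2: Matching atoms.} By Step 1, the atoms of $\kappa_n$ in the stated range are $4s$-separated for a fixed $s\leq1/4$, and so are those of $\kappa'_n$. Their weights lie in a finite set. By \eqref{sigma}, the translates $\alpha_{-x}(\kappa_n-\kappa_n')$ with $|x|<R_n$ are as close to zero as we wish once $\cN$ is small. Testing with bump functions, we see that the atoms pair off with equal weights:
\begin{equation}\label{dipoles}
\kappa_n-\kappa_n'=\sum_x\kappa_n(\{x\})\,(\delta_x-\delta_{x+c(x)})\qquad\text{on }\{|y|<R_n+1\}.
\end{equation}
Here $x$ runs over the atoms of $\kappa_n$ with $|x|<R_n+2$. The displacements $c(x)$ can be made uniformly small, in particular less than $s$, by shrinking $\cN$. If $|x-\tilde x|\leq\ell$, then $c(x)-c(\tilde x)\in F_{\ell+1}-F_\ell$. So for any given $\ell$ we can choose $\cN$ such that
\begin{equation}\label{lock}
c(x)=c(\tilde x)\quad\text{whenever }|x-\tilde x|\leq\ell .
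\end{equation}

\smallskip

\textit{Step 3: A band-limited weight.} Let $R=R(n)\leq R_n$ be finite, with $R\to\infty$. Fix a small $\theta\in(0,1]$, and put $N=\lceil\theta R\rceil$, $\sinc t=(\sin t)/t$ and
\[
w(y)=\left(\frac{\sinc(\theta y/N)}{\sinc(\theta R/N)}\right)^{N}.
\]
The spectrum of $w$ lies in $[-\theta/2\pi,\theta/2\pi]$. Since $t/3\leq1/t-\cot t\leq1$ on $(0,2]$, the following hold:
\begin{itemize}
\item $w$ is even and strictly decreasing on $[0,R]$, and $|w'|\leq\theta w$ on $[-2R,2R]$;
\item $w(y)\geq e^{\theta(R-|y|)/12}$ on $[-R,R]$, while $|w|,|w'|\leq1$ elsewhere;
\item $w/w(0)\to1$ locally uniformly as $R\to\infty$.
\end{itemize}
Fix $0\neq\phi\in C_c^\infty(-s,s)$ and set
\[
A_n=\max\Big\{1,\ w(0)|b_n|,\ \max_{|x|\leq R}w(x)|c(x)|\Big\},\qquad\beta_n=\frac{w(0)|b_n|}{A_n},\qquad u_n=\frac{w\cdot(\sigma_n*\phi)}{A_n}.
\]
We choose $\theta$ so that $u_n$ has the middle third $I'$ of $I$ as a gap.

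By \eqref{sigma} and \eqref{dipoles}, we have $|u_n|+|u_n'|\leq B$ on $\RR$, and the last term in \eqref{sigma} contributes at most $B\beta_n$ to $|u_n|$. Moreover, $\|\phi-\phi(\cdot-c)\|_\infty$ is at least a constant times $|c|$. Hence every atom $x$ of $\kappa_n$ with $|x|\leq R$ satisfies
\begin{equation}\label{lower}
\max_{|y-x|\leq1}|u_n(y)|\geq2\eta\,\frac{w(x)|c(x)|}{A_n}-B\beta_n .
\end{equation}
The constants $B,\eta>0$ depend only on $\Omega$ and $\phi$, not on $\ell$ or $\cN$.

By the Arzel\`a--Ascoli theorem and Lemma~\ref{halfline}, there is $\ell$ with the following property. No function $u$ with the gap $I'$, with $|u|+|u'|\leq B$ and with $\max_{[-1,1]}|u|\geq\eta$ satisfies $|u|\leq1/\ell$ on $[1-\ell,-1]$ or on $[1,\ell-1]$. Fix this $\ell$, and then fix $\cN$ so that \eqref{lock} holds.

\smallskip

\textit{Step 4.} We have $A_n=1$ for large $n$.

\smallskip

On $[1-L_n,L_n-1]$ we have $\sigma_n=\alpha_{-b_n}\mu'-\mu'$. If $\beta_n\to\beta>0$ along a subsequence, then $u_n\to\pm\beta\,\mu'*\phi'$ boundedly along a further subsequence. So $\mu'*\phi'$ has the gap $I'$. As $\widehat{\phi'}$ has isolated zeros, $\mu'$ has a gap inside $I$, contrary to our assumption. Thus $\beta_n\to0$.

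If $A_n>1$, it follows that $A_n=w(x)|c(x)|$ for an atom $x$ with $L_n\leq|x|\leq R$. Say $x>0$. An atom of $\kappa_n$ in $[x-\ell,x)$ would have the same displacement, by \eqref{lock}, and a larger value of $w$. So there is none, and $|u_n|\leq B\beta_n$ on $[x-\ell+1,x-1]$. Together with \eqref{lower}, this contradicts the choice of $\ell$.

\smallskip

\textit{Step 5: Conclusion.} Suppose that $R_n=\infty$ infinitely often. Since $\sigma_n\neq0$, either $b_n$ or some $c(x)$ is nonzero. So we could choose $R$ so large that $A_n>1$, contrary to Step 4. Hence $R_n$ is eventually finite, and we take $R=R_n$. Step 4 gives
\[
|c(x)|\leq e^{-\theta(R_n-|x|)/12}\qquad(|x|\leq R_n).
\]
One of the two measures $\alpha_{\pm R_n}\sigma_n$ lies outside $\cN$. A limit point $\sigma$ of these measures is nonzero and has the gap $I$. By \eqref{sigma} and \eqref{dipoles}, $\sigma*\varphi$ decays exponentially on a half-line for every $\varphi\in C_c^\infty(\RR)$. This contradicts Lemma~\ref{halfline}.
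\end{proof}

\section{Dynamical systems and pure point diffraction in a window}\label{Main}

We can now combine the preceding sections.

\begin{theorem}\label{main}
Let $m$ be an invariant square integrable probability measure on $\MM$, and let $W\subset\Ghat$ be a Borel set. Assume one of the following, with $G$ second countable in {\rm (b)} and {\rm (c)}.
\begin{itemize}
\item[(a)] $W=\Ghat$ and {\rm (D)} holds. The latter is automatic if $G$ is second countable or $m$ is inner regular.
\item[(b)] Almost every $\mu$ is a pure point measure, and $W$ contains a translate of every compact set.
\item[(c)] $\Ghat$ is compactly generated, almost every $\mu$ is supported on a union of $k$ $U$-discrete sets, and $W$ contains a translate of the compact set $Q_{2k}+O$ from Section~\ref{Groups}. For unions of $k$ sets of minimal distance at least $r$ in $\RR^d$, $W$ can be any ball of radius greater than $2kj_d/(\pi r)$.
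\item[(d)] $G=\RR$, and almost every $\mu$ is a Dirac comb of upper density at most $\rho$, where $\rho>0$. Either $W$ is an interval of length greater than $2\rho$, or all weights equal $1$ and $W=[-\rho,\rho]$.
\item[(e)] $G=\RR$, $m$ is concentrated on some $\Omega(\cL,\cA)$ with $\cA\cap(-\cA)=\emptyset$, and $W$ is open and nonempty.
\end{itemize}
Then the following assertions are equivalent:
\begin{itemize}
\item[(i)] The restriction of $\gh$ to $W$ is pure point.
\item[(ii)] The measure $\gh$ is pure point.
\item[(iii)] $T$ has pure point spectrum.
\end{itemize}
If they hold in one of the cases {\rm (a)--(d)}, then all eigenvalues lie in the group generated by the Bragg peaks in $W$. For ergodic $m$, they form exactly this group.
\end{theorem}

\begin{proof}
Theorem~\ref{LS} and Proposition~\ref{D} give case (a), and the equivalence of (ii) and (iii) in all cases. Clearly (ii) implies (i). So assume (i).

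In cases (b)--(d), let $S$ be the countable group generated by the Bragg peaks in $W$. Then $\gh_S(W)=0$ by Proposition~\ref{join}. We show that $\nu=\mu-\mu'$ vanishes almost surely. This gives $\gh_S=0$, so that $\gh$ is concentrated on $S$, and Theorem~\ref{LS} yields all the assertions.

In case (b), apply Lemma~\ref{gap}(a) and Lemma~\ref{thick}. In case (c), apply Lemma~\ref{gap}(a) and Proposition~\ref{union} with $n=2k$. In $\RR^d$, take $K$ as in Lemma~\ref{ingham} and let $O$ be a small ball.

In case (d), $\nu$ has upper density at most $2\rho$. If $W$ is longer than $2\rho$, then by Lemma~\ref{gap}(b) the product of $\nu$ with a character has a gap $(-a,a)$ with $a>\rho$. Lemma~\ref{jensen} gives $\nu=0$. If the weights are $1$ and $W=[-\rho,\rho]$, then Proposition~\ref{critical} shows that $\nu$ has the period $1/\rho$. So $\gh_S$ is concentrated on $\rho\ZZ$. As it also vanishes on $[-\rho,\rho]$, it vanishes on $(-2\rho,2\rho)$, and the previous argument applies.

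In case (e), let $S$ be generated by all Bragg peaks. Then $\gh_S$ is twice the continuous part of $\gh$, and it vanishes on $W$. Almost every pair $(\mu,\mu')$ is recurrent. By Lemma~\ref{gap}(b) and Proposition~\ref{flc}, $m_S$ is carried by the countably many invariant sets
\[
\{\nu:(1-\alpha_p)(1-\alpha_q)\nu=0\},\qquad p,q\in M\setminus\{0\}.
\]
The diffraction of the part of $m_S$ on such a set is concentrated on $p^{-1}\ZZ\cup q^{-1}\ZZ$. Thus $\gh_S$ is both pure point and continuous, and hence zero.
\end{proof}

\textbf{Remark.} Case (e) says that, for an ensemble of Delone sets of finite local complexity on the line with finitely many positive weights, the continuous diffraction is zero or has full support.

\section{Sharpness of the windows}\label{Sharp}

We finish with examples. Those on the line are level sets of the phase of an inner function, as in the work of Clark \cite{Cl} and Kurasov/Sarnak \cite{KS}. Infinite products supply the continuous spectrum.

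\begin{theorem}\label{sharp}
Let $\rho>0$.

{\rm (a)} For $0<a<\rho$ there is an ergodic ensemble of Delone sets in $\RR$, with density $\rho$ and minimal distance at least $1/(3\rho-2a)$, whose diffraction is pure point on $[-a,a]$ but not on $\RR$.

{\rm (b)} There is an ergodic ensemble of combs with bounded positive weights, supported on Delone sets of density $\rho$, whose diffraction is pure point on $[-\rho,\rho]$ but not on $\RR$.
\end{theorem}

\begin{proof}
Let $\TT=\RR/\ZZ$, identified with the unit circle. Take finite Blaschke products $b_k$ of degrees $N_k\geq1$ such that
\begin{equation}\label{spread}
\limsup_{k\to\infty}\max_l|\widehat{b_k^{\,j}}(l)|<1\qquad\text{for every }j\geq1 .
\end{equation}
Write $b_k=e(\beta_k)$ on $\TT$, so that $\beta_k'>0$ has mean $N_k$. Take rationally independent $\omega_k>0$ with $\sum\omega_k\|\beta_k'\|_\infty<\infty$ and $\sum N_k\omega_k=\rho$. The function $h(y)=\sum\omega_k\beta_k'(y_k)$ on $Y=\TT^\NN$ is continuous and positive, with mean $\rho$. The flow
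\[
(y,s)\mapsto(y+x\omega,\vartheta(x)),\qquad\vartheta(x)=s+\int_0^xh(y+\tau\omega)\,d\tau,
\]
preserves Haar measure on $Y\times\TT$. The set $\Lambda=\{x:\vartheta(x)\in\ZZ\}$ is a Delone set of density $\rho$ and minimal distance at least $1/\max h$.

We have $e(\vartheta(x)-s)=\prod_kb_k(y_k+x\omega_k)/b_k(y_k)$. So for a boundedly convergent product $g(y)=\prod_k g_k(y_k)$, the spectral measure of $g(y)e(js)$ is the infinite convolution of the measures
\begin{equation}\label{conv}
\sum_l|\widehat{g_kb_k^{\,j}}(l)|^2\,\delta_{l\omega_k}.
\end{equation}
Let $g$ be a character and $j\neq0$. By rational independence, the largest atom of a partial convolution is the product of the largest atoms of its factors. This product tends to zero by \eqref{spread}. Hence $g(y)e(js)$ has a continuous spectral measure, first for characters and then for all $g\in L^2(Y)$. In particular, the flow is ergodic.

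Let $v$ be a bounded function on $Y$ that is positive and continuous along almost every orbit. Let $m$ be the law of
\[
\mu=\sum_{x\in\Lambda}\frac vh(y+x\omega)\,\delta_x .
\]
The Fourier expansion of $f_\varphi(\mu)$ in $s$ has the terms $\int\varphi(-x)v(y+x\omega)e(j\vartheta(x))\,dx$. Therefore $\gh=\sum_{j\in\ZZ}\varsigma_j$, where $\varsigma_j$ is the spectral measure of $v(y)e(js)$. Here $\varsigma_0$ is pure point, the other $\varsigma_j$ are nonzero and continuous, and $\varsigma_{-j}$ is the reflection of $\varsigma_j$. It remains to control the support of $\varsigma_j$ for $j\geq1$.

(a) Take $b_1(z)=z$ and $\omega_1=a$, and take $b_k(z)=(2z-1)/(2-z)$ for $k\geq2$. Then \eqref{spread} holds, and $\max h\leq a+3(\rho-a)$. Let $v=h$, so that all weights are $1$. By \eqref{conv}, the spectral measure of $e(js)$ is supported in $[ja,\infty)$. The derivative of $e(js)$ along the flow is $2\pi ij\,h(y)e(js)$. So $\varsigma_j$ is supported in $[ja,\infty)$ as well.

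(b) Let $H_q(z)=\exp\frac{1+qz}{1-qz}$. For $0<q<1$ we have $|H_q|\geq1$ on the closed disc. As $q\to1$, $H_q$ tends almost everywhere on $\TT$ to the unimodular function $H_1$. Choose $q_k\to1$ and nonconstant polynomials $E_k$ with $|E_k/H_{q_k}-1|\leq2^{-k}$ on the closed disc. If $q_k\to1$ fast enough, then $v_k=|E_k|^{-2}$ satisfies $\sum_k\int_\TT|v_k-1|<\infty$.

Let $N_k=\deg E_k$, and let $b_k$ be the Blaschke product equal to $z^{N_k}\overline{E_k}/E_k$ on $\TT$. Then $z^{-N_k}b_k\to H_1^{-2}$ almost everywhere. No positive power of this singular inner function is a monomial, so \eqref{spread} holds. Choose the $\omega_k$ so that also $\sum\omega_k\|v_k'\|_\infty<\infty$.

The product $v(y)=\prod_kv_k(y_k)$ is bounded, since $v_k\leq(1-2^{-k})^{-2}$. Along almost every orbit it converges locally uniformly to a positive function. Finally, $v_kb_k^{\,j}=z^{N_k}E_k^{-2}b_k^{\,j-1}$ has no Fourier coefficients below $N_k$. By \eqref{conv}, $\varsigma_j$ is supported in $[\rho,\infty)$.
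\end{proof}

So both parts of case (d) of Theorem~\ref{main} are optimal. Letting $a\to\rho$ shows that the radius $1/r$ in case (c), for $d=k=1$, is optimal too.

Now let $d\geq2$ and let $\Gamma\subset\RR^{d-1}$ be a lattice with dual $\Gamma^*$. Consider the ergodic ensemble of stacked layers
\[
\Lambda=\bigcup_{j\in\ZZ}(\Gamma+y_j)\times\{s+jr\},
\]
where the $y_j\in\RR^{d-1}/\Gamma$ and $s\in[0,r)$ are independent and uniformly distributed. By Poisson summation, $\gh$ consists of point masses on $\{0\}\times r^{-1}\ZZ$ and positive multiples of Lebesgue measure on the lines $\{\lambda\}\times\RR$, $0\neq\lambda\in\Gamma^*$. We draw three conclusions.
\begin{itemize}
\item By the Conway--Thompson theorem \cite[Chapter II, \S9]{MH}, there are self-dual lattices in $\RR^{d-1}$ of squared minimal distance at least $(1+o(1))d/(2\pi e)$. Scale such a lattice to minimal distance $r$. The optimal radius in case (c), for $k=1$, then lies between
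\[
(1+o(1))\frac d{2\pi e\,r}\qquad\text{and}\qquad\frac{2j_d}{\pi r}=(1+o(1))\frac d{\pi r}.
\]
\item The choice $\Gamma=\eps\ZZ^{d-1}$, $r=\eps^{1-d}$ has density one and no continuous diffraction in the open ball of radius $1/\eps$. So case (d) has no analogue for $d\geq2$.
\item Take $\Gamma=\ZZ^{d-1}$ and $r=1$, but let $y_j=y+(\xi_j/2,0,\dots,0)$ with uniform $y$ and independent fair bits $\xi_j$. These sets have finite local complexity. The continuous diffraction is nonzero and lives on the lines with $\lambda_1$ odd. So case (e) has no analogue either.
\end{itemize}

Finally, compact generation cannot be dropped from case (c). Let $G=\ZZ\times\ZZ_2$, where $\ZZ_2$ denotes the $2$-adic integers. Consider $\{(j,y+y_j):j\in\ZZ\}$, where $y\in\ZZ_2$ and $y_j\in2^N\ZZ_2$ are independent and uniformly distributed. These sets are $(\{0\}\times\ZZ_2)$-discrete for every $N$. Their diffraction is pure point on $\TT\times(2^N\ZZ_2)^\perp$, and it is nonzero and continuous on the complement. For large $N$, this window contains any given compact subset of $\Ghat$.

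\begin{thebibliography}{99}

\bibitem{Auj} J.-B. Aujogue, \emph{Pure point/continuous decomposition of translation-bounded measures and diffraction}, arXiv:1510.06381.

\bibitem{BL} M. Baake and D. Lenz, \emph{Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1867--1893.

\bibitem{BKL} C. Baiocchi, V. Komornik and P. Loreti, \emph{Ingham type theorems and applications to control theory}, Boll. Unione Mat. Ital. B (8) \textbf{2} (1999), 33--63.

\bibitem{BaLa} S. Bank and I. Laine, \emph{On the oscillation theory of $f''+Af=0$ where $A$ is entire}, Trans. Amer. Math. Soc. \textbf{273} (1982), 351--363.

\bibitem{Bj} M. Bj\"orklund, \emph{Stealthy point processes and lattice induction}, arXiv:2607.25616.

\bibitem{BSW} A. Borichev, M. Sodin and B. Weiss, \emph{Spectra of stationary processes on $\ZZ$}, in: 50 Years with Hardy Spaces, Birkh\"auser, 2018.

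\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem{Fur} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{Gou} J.-B. Gou\'er\'e, \emph{Quasicrystals and almost periodicity}, Comm. Math. Phys. \textbf{255} (2005), 655--681.

\bibitem{Hay} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.

\bibitem{IK} A. Iosevich and M. N. Kolountzakis, \emph{Periodicity of the spectrum in dimension one}, Anal. PDE \textbf{6} (2013), 819--827.

\bibitem{KS} P. Kurasov and P. Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. \textbf{61} (2020), 083501.

\bibitem{LR} R. Lachi\`eze-Rey, \emph{Maximal rigidity of random measures and uniqueness pairs: stealthy processes, quasicrystals and periodicity}, arXiv:2512.10686.

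\bibitem{LMS} J.-Y. Lee, R. V. Moody and B. Solomyak, \emph{Pure point dynamical and diffraction spectra}, Ann. Henri Poincar\'e \textbf{3} (2002), 1003--1018.

\bibitem{LM} D. Lenz and R. V. Moody, \emph{Stationary processes with pure point diffraction}, arXiv:1111.3617.

\bibitem{LS} D. Lenz and N. Strungaru, \emph{Pure point spectrum for measure dynamical systems on locally compact Abelian groups}, J. Math. Pures Appl. \textbf{92} (2009), 323--341; arXiv:0704.2498.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{Pol} A. Poltoratski, \emph{Spectral gaps for sets and measures}, Acta Math. \textbf{208} (2012), 151--209.

\bibitem{Sch} L. Schwartz, \emph{Radon Measures on Arbitrary Topological Spaces and Cylindrical Measures}, Oxford University Press, 1973.

\bibitem{Str1} N. Strungaru, \emph{Almost periodic measures and Meyer sets}, arXiv:1501.00945.

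\bibitem{Str2} N. Strungaru, \emph{Why do Meyer sets diffract?}, arXiv:2101.10513.

\end{thebibliography}

\end{document}
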